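\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\uQ}{\underline{Q}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The constant in the generic border subrank]{The exact constant in
the generic border subrank via a count of light transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a sufficiently general $n\times n\times n$-tensor over an
algebraically closed field has border subrank $c\sqrt n+\cO(1)$, where
$c=2.8970\ldots$ is the smallest positive root of $c^6-54c^4+297c^2+720$.
Biaggi-Chang-Draisma-Rupniewski had obtained lower and upper bounds with
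constants $2$ and $\sqrt{135}$, and had asked for the true asymptotics.
For every order $d\geq 3$ we show that the generic border subrank is
asymptotic to $(C_d\,n)^{1/(d-1)}$ with $d^2-1\leq C_d\leq d^2$. The key
to the exact value for $d=3$ is a sharp upper bound on the number of
transversals of small sum in an array with three columns.
\end{abstract}

\maketitle

\section{Introduction and main theorem} \label{sec:Intro}

\subsection*{Introduction}
Strassen \cite{Strassen87} introduced subrank and border subrank in his
work on matrix multiplication. For a bilinear map, they count the
independent scalar products that can be extracted from it, exactly or in
a limit. For a general tensor the first of these numbers is known
precisely \cite{DMZ,PSS}. Biaggi, Chang, Draisma and Rupniewski
\cite{BCDR} determined the second up to a constant factor, and asked
whether its asymptotics can be found for tensors of order three. The goal
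of this paper is to answer that question with a bounded additive error,
and to come close to an answer in all higher orders.

\subsection*{(Border) subrank}
Let $K$ be an algebraically closed field of any characteristic, let
$d\geq 3$, and write $[r]:=\{1,\ldots,r\}$. A {\em restriction} of
$T\in(K^n)^{\otimes d}$ is a tensor
$\psi T:=(\psi_1\otimes\cdots\otimes\psi_d)T$, where the
$\psi_i:K^n\to K^r$ are linear maps. The {\em subrank} of $T$ is the
largest $r$ such that $I_r:=\sum_{j=1}^r e_j^{\otimes d}$ is a restriction
of $T$. The {\em border subrank} is the largest $r$ such that $I_r$ is in
the Zariski closure of the set of restrictions. Both are constant on a
dense open subset of $(K^n)^{\otimes d}$; see \cite{DMZ} and
\cite[Proposition 1]{BCDR}. We denote these generic values by $Q_d(n)$ and
$\uQ_d(n)$. Constants in $\cO(\cdot)$ depend on $d$ only.

\subsection*{Generic subrank}
Derksen, Makam and Zuiddam \cite{DMZ} showed that
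$Q_d(n)=\Theta(n^{1/(d-1)})$ and $Q_3(n)=\sqrt{3n}+\cO(1)$. Pielasa,
\v{S}afr\'anek and Shatsila \cite{PSS} then proved the formula
$Q_d(n)=\lfloor(dn-d+1)^{1/(d-1)}\rfloor$.

\subsection*{Generic border subrank}
The main theorem of \cite{BCDR} says that $\uQ_d(n)=\cO(n^{1/(d-1)})$. Its
proof gives $\uQ_d(n)\leq(d^d(d+2)n)^{1/(d-1)}+\cO(1)$, and with the lower
bound for $d=3$ from the same paper one has
\[ \lfloor 2\sqrt n\rfloor-3\leq\uQ_3(n)\leq\sqrt{135\,n}+\cO(1). \]
Later work treats symmetric tensors \cite{BDNS}, again up to a constant
factor, and structure tensors of algebras \cite{CGZ}. We close the gap.

\begin{thm}[Main Theorem] \label{thm:Main}
We have $\uQ_3(n)=c\sqrt n+\cO(1)$, where $c=2.8970\ldots$ is the smallest
positive root of $c^6-54c^4+297c^2+720$.
\end{thm}

To state the result for all orders, define $f_d$ and $\kappa_d$ by
\begin{equation} \label{eq:Kappa}
f_d(s):=s^d-\frac{(ds-1)^d}{d(d-1)^{d-1}},\qquad
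\frac1{\kappa_d}:=\max_{1/d\leq s\leq1}\frac{f_d(s)}{ds}.
\end{equation}
We will see that $\kappa_3=c^2$ and that $\kappa_d\geq d^2-1$ for all $d$.

\begin{thm} \label{thm:AllOrders}
For every $d\geq3$,
\[ (\kappa_d\,n)^{1/(d-1)}-\cO(1)\leq\uQ_d(n)\leq(d^2n)^{1/(d-1)}+\cO(1). \]
The limit $C_d:=\lim_{n\to\infty}\uQ_d(n)^{d-1}/n$ exists, does not depend
on $K$, and satisfies $d^2-1\leq\kappa_d\leq C_d\leq d^2$.
\end{thm}

The corresponding limit for the subrank is $d$. We expect that
$C_d=\kappa_d$ always, but we prove this only for $d=3$.

Both theorems come from an extremal problem for subsets of $[r]^d$. Given
integers $w_{ij}$ for $i\in[d]$ and $j\in[r]$, called {\em weights}, put
$w(p):=\sum_i w_{ip_i}$. We call $P=\{p\in[r]^d\mid w(p)\leq0\}$ a
{\em threshold set}. The sets $\{p\mid p_i=j\}$ are the {\em slices} of
$[r]^d$. We say that $P$ is {\em balanced} if some function
$\nu:P\to\QQ_{\geq0}$ sums to $1$ over every slice. This holds, in
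particular, if $P$ contains a {\em perfect matching}, that is, a set
meeting every slice exactly once.

\begin{thm} \label{thm:Box}
Let $P\subseteq[r]^3$ be a balanced threshold set whose weights satisfy
$w_{i1}\leq\cdots\leq w_{ir}$ for each $i$. Then for all
$s_1,s_2,s_3\in[r]$,
\[ |P\cap([s_1]\times[s_2]\times[s_3])|\geq
s_1s_2s_3-\tfrac1{12}(s_1+s_2+s_3-r)_+^3. \]
\end{thm}

Here and below, $x_+:=\max(x,0)$ and $x_-:=\max(-x,0)$.

\subsection*{Proof sketch}
Define the {\em density} $\delta(P)$ as the least number such that
\[ |P\cap(J_1\times\cdots\times J_d)|\leq\delta(P)\,(|J_1|+\cdots+|J_d|)
\quad\text{for all }J_1,\ldots,J_d\subseteq[r]. \]
In \S\ref{sec:Necessary} we show that $\uQ_d(n)\geq r$ forces the existence
of a balanced threshold set of density at most $n+r$. In
\S\ref{sec:Sufficient} we prove a near converse. It then remains to
minimise the density.

The hard part is Theorem~\ref{thm:Box}. For the whole cube it follows from
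an averaging argument that looks at three points of a matching at a time.
For smaller boxes the corresponding inequality for three points is false,
and in \S\ref{sec:Light} we show by a charging argument that the violations
are compensated elsewhere. We deduce the upper bounds in \S\ref{sec:Upper}.
In \S\ref{sec:Lower} we construct the threshold sets that give the lower
bounds.

\section{From degenerations to threshold sets} \label{sec:Necessary}

The first lemma expresses that unit tensors are semistable. We recall a
proof that works in all characteristics; the idea is from \cite{BCCGNSU}.

\begin{lm} \label{lm:Semistable}
A set $P\subseteq[r]^d$ that contains the support of a tensor
$S\in\GL_r^d\cdot I_r$ is balanced.
\end{lm}

\begin{proof}
If not, then by Farkas' lemma there are real numbers $v_{ij}$ with
$\sum_jv_{ij}=0$ for all $i$ and $\sum_iv_{ip_i}\geq d$ for all $p\in P$.
Each point in the support of the $N$-th Kronecker power of $S$ then has,
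for some $i$, an $i$-th coordinate $(j_1,\ldots,j_N)$ with
$v_{ij_1}+\cdots+v_{ij_N}\geq N$. By the law of large numbers, only
$o(r^N)$ words have this property, so the support is covered by $o(r^N)$
slices. But this power is isomorphic to $I_{r^N}$, which has slice rank
$r^N$ \cite{Tao16}, so at least $r^N$ slices are needed.
\end{proof}

Let $X_{\geq r}\subseteq(K^n)^{\otimes d}$ be the locus of border subrank at
least $r$. The next proof uses the Smith normal form in the same way as
the generalised Hilbert-Mumford criterion of \cite{BCDR}.

\begin{prop} \label{prop:Necessary}
The locus $X_{\geq r}$ is covered by constructible sets $X_P$, one for each
balanced threshold set $P\subseteq[r]^d$, such that for all
$J_i\subseteq[r]$
\[ \operatorname{codim}X_P\geq
|P\cap(J_1\times\cdots\times J_d)|-(n+r)\sum_i|J_i|. \]
In particular, if $\uQ_d(n)\geq r$, then some balanced threshold set
$P\subseteq[r]^d$ has $\delta(P)\leq n+r$.
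\end{prop}

\begin{proof}
Let $T\in X_{\geq r}$. By the standard curve criterion for closures, there
are $r\times n$-matrices $\phi_i(t)$ over $K((t))$ such that $\phi(t)T$ has
entries in $K[[t]]$ and constant term $I_r$. These matrices have rank $r$,
so the Smith normal form gives
\[ \phi_i(t)=h_i(t)\operatorname{diag}(t^{w_{i1}},\ldots,t^{w_{ir}})
\,\psi_i(t), \]
where $h_i\in\GL_r(K[[t]])$, the $w_{ij}$ are integers, and $\psi_i$ is a
matrix over $K[[t]]$ with $\psi_i(0)$ of rank $r$. Set $S:=h(0)^{-1}I_r$.
For each $p\in[r]^d$, the series $t^{w(p)}(\psi(t)T)_p$ lies in $K[[t]]$ and
has constant term $S_p$. Hence $S_p=0$ when $w(p)>0$, so that
$P:=\{p\mid w(p)\leq0\}$ is balanced by Lemma~\ref{lm:Semistable}.
Furthermore, with $P^0:=\{p\mid w(p)=0\}$,
\begin{equation} \label{eq:Conditions}
(\psi(0)T)_p=S_p\ \text{ for }p\in P^0,\qquad
(\psi(0)T)_p=0\ \text{ for }p\in P\setminus P^0.
\end{equation}

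Let $X_P$ be the set of all $T$ that satisfy \eqref{eq:Conditions} for some
subset $P^0\subseteq P$, some surjective $\psi_i(0)$ and some invertible
$h_i(0)$. Fix $P^0$. The conditions with $p\in\prod_iJ_i$ involve only the
rows of $\psi_i(0)$ and $h_i(0)^{-1}$ labelled by $J_i$, which have
$(n+r)\sum_i|J_i|$ entries in total. When these rows are fixed, the
conditions are independent affine-linear equations for $T$. This gives the
bound on the codimension. If $X_{\geq r}$ is dense, then so is one of the
finitely many $X_P$, and the last statement follows.
\end{proof}

\section{From threshold sets to degenerations} \label{sec:Sufficient}

\begin{prop} \label{prop:Sufficient}
If a threshold set $P\subseteq[r]^d$ contains a perfect matching and has
$\delta(P)\leq n-dr$, then $\uQ_d(n)\geq r$.
\end{prop}

As in \cite{DMZ,BCDR}, we will prove that a certain derivative is
surjective, and as in \cite{PSS} we do so by exhibiting a term of a minor
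that cannot cancel. To find this term for an arbitrary $P$ we use linear
programming.

Write $L_i(p)\subseteq[r]^d$ for the line through $p$ in direction $i$; we
may assume $r\geq2$. An {\em orientation} of $P$ is a map $o:P\to[d]$. We
say that it assigns $p$ to the line $L_i(p)$ and to the slice $(i,p_i)$,
where $i=o(p)$.

\begin{lm} \label{lm:Orientation}
If $\delta(P)\leq n-dr$, then $P$ has an orientation that assigns at most
$n-r$ points to each slice, and that is determined by the numbers of
points it assigns to all slices and lines.
\end{lm}

\begin{proof}
By Hall's theorem, some orientation assigns at most $n-dr$ points to each
slice. Give the lines real costs $\omega(L)$ that are linearly independent
over $\QQ$, and choose such an orientation $o_0$ of least total cost. This
is a transportation problem, so by duality there are reals $u_{ij}$ such
that, for each $p$, the index $i=o_0(p)$ minimises
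\[ F(p,i):=\omega(L_i(p))+u_{ip_i}. \]
Let $o(p)$ be the smallest index minimising $F(p,\cdot)$.

Suppose that $o$ assigns $p$ to the slice $(i,j)$ and that
$o_0(p)=i'\neq i$. Then
$\omega(L_i(p))-\omega(L_{i'}(p))=u_{i'p_{i'}}-u_{ij}$. For fixed $(i,j)$,
the right-hand side takes at most $(d-1)r$ values. The left-hand side
determines both lines, and hence $p$. So $o$ assigns at most
$n-dr+(d-1)r=n-r$ points to each slice.

If $o'$ assigns the same number of points as $o$ to every slice and line,
then $\sum_pF(p,o'(p))=\sum_pF(p,o(p))$. Thus each $o'(p)$ minimises
$F(p,\cdot)$, and so $o'(p)\geq o(p)$. Since also
$\sum_po'(p)=\sum_po(p)$, we get $o'=o$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Sufficient}]
Let $M\subseteq P$ be a perfect matching. Increase the weights $w_{1j}$
until $w$ vanishes on $M$; this can only shrink $P$. Let
$A\subseteq(K^n)^{\otimes d}$ be the affine space of tensors with entries
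$1$ on $M$ and $0$ on $P\setminus M$. If we project a tensor in $A$ to
$(K^r)^{\otimes d}$, apply the matrices
$\operatorname{diag}(t^{w_{i1}},\ldots,t^{w_{ir}})$ and let $t\to0$, then we
obtain the indicator tensor of $M$, which is isomorphic to $I_r$. So it
suffices to show that the action map $\GL_n^d\times A\to(K^n)^{\otimes d}$
is dominant. Its derivative at $(\mathrm{id},T)$ is surjective provided
that
\begin{equation} \label{eq:Derivative}
\gl_n^d\to K^P,\qquad \xi\mapsto(\xi\cdot T)|_P
\end{equation}
is surjective.

For $\ell\in[n-r]$, let $x_{L_i(p),\ell}$ be the entry of $T$ at the
position obtained from $p$ by replacing $p_i$ with $r+\ell$. These are
independent coordinates on $A$. Let $o$ be as in
Lemma~\ref{lm:Orientation}, and let $m_{ij}\leq n-r$ be the number of points
that it assigns to the slice $(i,j)$. Restrict \eqref{eq:Derivative} to the
matrix units $E_{j,r+\ell}$ in the $i$-th factor, for all $i,j$ and
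$\ell\leq m_{ij}$. We obtain a square matrix whose entry in row $p$ and
column $(i,j,\ell)$ is $x_{L_i(p),\ell}$ if $p_i=j$, and zero otherwise. By
Laplace expansion, its determinant is
\[ \sum_{o'}\pm\prod_{i,j}
\det\big(x_{L_i(p),\ell}\big)_{p:\,o'(p)=i,\ p_i=j;\ \ \ell\leq m_{ij}}, \]
where $o'$ runs over the orientations that assign $m_{ij}$ points to each
slice $(i,j)$. Each small matrix has distinct variables as entries, so
each summand is nonzero. The summand for $o'$ is homogeneous in the
variables $x_{L,1},x_{L,2},\ldots$, of degree equal to the number of points
that $o'$ assigns to $L$. By the lemma, no other summand has the same
multidegree as that for $o$. Hence the determinant is nonzero for general
$T\in A$.
\end{proof}

\section{Counting light transversals} \label{sec:Light}

In this section we fix an array of nonnegative reals with $m$ rows and
three columns. We assume that each row sums to $1$ and contains at most one
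zero, and that all positive entries are distinct. A row is {\em partial} if
it contains a zero and {\em full} otherwise. Let $R$ be the number of
partial rows plus twice the number of full rows. A {\em transversal}
consists of three positive entries in distinct rows and distinct columns.
It is {\em light} if its sum is less than $1$.

\begin{prop} \label{prop:Light}
There are at most $R^3/12+\cO(m^2)$ light transversals.
\end{prop}

The {\em excess} of a set of three rows is its number of light transversals
minus $4$, $2$, $1$ or $\frac12$, according as it contains three, two, one
or no full rows. The subtracted numbers add up to at most
$\frac12\cdot R^3/6$, so we must show that the total excess is at most
$\cO(m^2)$. A single triple can have positive excess: the rows
$(.31,.29,.40)$, $(.52,.48,0)$, $(.04,.90,.06)$ have three light
transversals.

Throughout this section, $\{i,j,k\}=\{1,2,3\}$. The {\em size}
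$|y|<\frac12$ of a partial row $y$ is its smaller positive entry, and its
{\em tail} is the column of that entry. Let $B_{jk}$ be the set of partial
rows with
\[ y_j=|y|,\qquad y_k=0,\qquad y_i=1-|y|. \]
For a partial row $y$ and any column $k$, let $l_k(y)$ be the number of
partial rows with tail $k$ and size less than $|y|$, and set
$t_k(y):=l_k(y)-l_i(y)-l_j(y)$. We write $t(y):=t_k(y)$ for the column $k$
with $y_k=0$.

\subsection*{Triples of partial rows}

\begin{lm} \label{lm:Partial}
The triples of partial rows have total excess at most
$-\frac14\sum_yt(y)^2+\cO(m^2)$, where $y$ runs over the partial rows.
\end{lm}

\begin{proof}
Consider the $\binom l2$ triples in which $y\in B_{jk}$ has the largest
size, where $l=l_1(y)+l_2(y)+l_3(y)$. A light transversal of such a triple
takes an entry $\geq|y|$ from $y$, so it takes the smaller positive entries
of the other two rows. Exactly one of these is in column $k$. So there are
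at most $l_k(y)(l_i(y)+l_j(y))=\frac14(l^2-t(y)^2)$ such transversals. Now
subtract $\frac12\binom l2$ and sum over $y$.
\end{proof}

\subsection*{Triples with a full row}
Fix a full row $a$ and a column $k$. Define
\begin{align*}
D(a,k)&:=\{\text{rows }x\mid 0<x_k<a_k
  \text{ and }\max(x_i+a_j,\,x_j+a_i)>1\},\\
Y(a,k)&:=\{\text{rows }y\mid y_k=0,\ y_i>a_i,\ y_j>a_j\}.
\end{align*}
Note that
\begin{equation} \label{eq:PartialD}
\text{a row $x$ with $x_j=0$ and $0<x_k<a_k$ is in $D(a,k)$ if and only if
$x_k<a_j$.}
\end{equation}
An {\em $(a,k)$-pair} is a pair of rows $x,x'$ such that $0<x'_k<x_k$,
$x\in D(a,k)$, and $x'$ is partial or lies in $D(a,k)$. Let $\sigma(a,k)$ be
the number of such pairs.

For $y\in Y(a,k)$, name the other columns so that $y\in B_{jk}$. We define
a set $G(a,y)$ and a multiset $H(a,y)$ of rows, according to the position
of $a_k$ relative to $y_j<y_i$.
\begin{itemize}
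\item {\em Type I: $a_k<y_j$.} Here $G(a,y):=D(a,k)$, and $H(a,y)$ consists
of the rows in $Y(a,k)$ of size less than $|y|$.
\item {\em Type II: $y_j<a_k<y_i$.} Here $G(a,y)$ consists of the rows $x$
with $0<x_k<|y|$ for which $x\in B_{kj}$ or $x_j+a_i>1$. The set $H(a,y)$
consists of the partial rows of size less than $|y|$ that lie in $Y(a,k)$
or have tail $j$, and the full rows $x$ with $x_j<|y|$ and $x_k>a_k$.
\item {\em Type III: $y_i<a_k$.} A partial row of size less than $|y|$ is
put in $G(a,y)$ if its tail is $k$, and in $H(a,y)$ otherwise. In addition,
$H(a,y)$ contains each full row $x$ with $x_k>a_k$ twice.
\end{itemize}
Set $g(a,y):=|G(a,y)|-|H(a,y)|$. In all three types, every $x\in G(a,y)$
has $0<x_k<\min(a_k,|y|)$, and $H(a,y)$ contains all rows of $Y(a,k)$ of
size less than $|y|$.

\begin{lm} \label{lm:Local}
The triples that contain a full row have total excess at most
\[ \sum_{a,k}\Big(\sum_{y\in Y(a,k)}g(a,y)-\sigma(a,k)\Big). \]
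\end{lm}

\begin{proof}
Give a triple one {\em gain} for each way of writing it as $\{a,y,x\}$ with
$x\in G(a,y)$, and one {\em $H$-loss} for each way of doing so with
$x\in H(a,y)$, counted with multiplicity. Give it one {\em $D$-loss} for
each $(a,k)$ such that it consists of $a$ and an $(a,k)$-pair. The sum in
the lemma is the number of gains minus the number of losses. So it
suffices to prove two claims for a triple containing a full row: its
excess is at most its number of gains; and if it has $q\geq1$ losses, then
its excess is at most $-q$.

\smallskip
{\em Step 1: gains.} The six transversals of three full rows form two
partitions of the nine entries. These entries sum to $3$, so each partition
has a member that is not light. Thus the excess is at most $0$.

Next consider a full row $a$, a partial row $y$ with $y_k=0$, and a third
row $x$. If $x_k>0$, then both transversals through $x_k$ are light
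precisely when
\begin{equation} \label{eq:Both}
a_i+x_k<y_i\quad\text{and}\quad a_j+x_k<y_j.
\end{equation}
This implies $y\in Y(a,k)$, $x_k<|y|$ and $2x_k<a_k$.

Suppose that $x$ is full. We may assume $x_k<a_k$ and $y\in B_{jk}$. The two
transversals through $a_k$ have total sum $2-x_k+2a_k>2$, so at most one is
light. Hence the excess is at most $1$, and equality requires
\eqref{eq:Both} together with $x_i+a_k<y_i$ or $x_j+a_k<y_j$. In the first
case $y$ has type I or II, and adding $a_j+x_k<y_j$ gives $x_j+a_i>1$. In
the second case $y$ has type I, and adding $a_i+x_k<y_i$ gives $x_i+a_j>1$.
In both cases $x\in G(a,y)$.

Suppose that $x$ is partial. If $x_k=0$, there are two transversals, with
total sum $2+2a_k$, and the excess is at most $0$. If $x_j=0$, say, then
the transversals are $(a_i,y_j,x_k)$, $(y_i,a_j,x_k)$ and $(x_i,y_j,a_k)$,
and the last two have total sum greater than $2$. So the excess is at most
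$1$. If it equals $1$, then after possibly exchanging $x$ with $y$ and $j$
with $k$ we have \eqref{eq:Both}, and $x$ has tail $k$. Now rename $i,j$ so
that $y\in B_{jk}$, and rewrite \eqref{eq:Both} as
\[ x_k<a_j+(a_k-y_j),\qquad x_k<a_i+(a_k-y_i). \]
In type I we get $x_k<\min(a_i,a_j)$, so $x\in D(a,k)$ by
\eqref{eq:PartialD}. In type II we get $x_k<a_i$, so either $x\in B_{kj}$ or
$x_j+a_i=1-x_k+a_i>1$. In type III there is nothing to check. Thus
$x\in G(a,y)$.

\smallskip
{\em Step 2: $D$-losses.} Let $x,x'$ be an $(a,k)$-pair, with
$x'_k<x_k<a_k$. Sort the transversals by their entry in column $k$.
\begin{itemize}
\item Through $x'_k$, at most one is light because $x\in D(a,k)$, and none
is light if $x$ is partial.
\item Through $x_k$, at most one is light if $x'$ is full, because then
$x'\in D(a,k)$. None is light if $x'$ is partial, as it then contributes
$1-x'_k$.
\item Through $a_k$, none is light if $x$ or $x'$ is partial, as that row
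contributes more than $1-a_k$. Otherwise there are two, with total sum
$2-x_k-x'_k+2a_k>2$, so at most one is light.
\end{itemize}
So there are at most $3$, $1$ or $0$ light transversals if two, one or none
of $x,x'$ are full. The excess is therefore at most $-1$.

Two $D$-losses of one triple involve the same row $a$. For otherwise there
are full rows with $b\in D(a,k)$ and $a\in D(b,j)$, necessarily for
different columns. From $a_j<b_j$ we get $b_i+a_j<1$, hence $b_j+a_i>1$ and
$b_j>a_k$. By symmetry $a_k>b_j$, a contradiction.

If $\{a,x,x'\}$ has $D$-losses for both $(a,j)$ and $(a,k)$, then
$0<x_j<a_j$ and $0<x_k<a_k$. Hence $x_i>a_i$, so $x$ is full and there is no
third $D$-loss. From $x\in D(a,j)\cap D(a,k)$ we get $x_i+a_k>1$ and
$x_i+a_j>1$. The same holds for $x'$. So only the two transversals through
$a_i$ can be light, and the excess is at most $-2$.

\smallskip
{\em Step 3: $H$-losses.} Let $x\in H(a,y)$ with $y\in B_{jk}$. The triple
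determines this labelling: if it has two partial rows, then $y$ is the one
of larger size, and if it has two full rows, then $a$ is the one with the
smaller entry in column $k$. So the triple has two $H$-losses if $y$ has
type III and $x$ is full, and one otherwise.

In type III, all positive entries of the triple in column $k$ exceed $y_i$.
Hence no transversal is light, and the excess is $-2$ for full $x$ and $-1$
for partial $x$. If $x\in Y(a,k)$, then both transversals have sum greater
than $a_i+a_j+a_k=1$, and the excess is $-1$.

In the remaining case $y$ has type II, $0<x_j<y_j$, and all positive
entries of the triple in column $k$ exceed $y_j$. So no transversal through
$y_i$ is light. If $x$ is partial, then it contributes $1-x_j$ to the
transversal through $y_j$, which is not light either. If $x$ is full, then
$a_i+y_j+x_k>a_i+a_j+a_k=1$, so at most one transversal is light. In both
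cases the excess is at most $-1$.

\smallskip
{\em Step 4: no triple has losses of both kinds.} Suppose that the triple
in Step~3 has a $D$-loss for $(b,k')$. Then $0<y_{k'}<b_{k'}$. Since
$y\in Y(a,k)$, we have $b\neq a$, so $b=x$ is full. The definition of
$H(a,y)$ then gives $x_k>a_k>y_j$, whence $x_i<y_i$. It also gives
$x_j<y_j$, which in type III follows from $x_k>y_i$. This contradicts
$0<y_{k'}<x_{k'}$.
\end{proof}

\subsection*{Charging the gains}
We now move the positive terms in Lemma~\ref{lm:Local} to partial rows,
where they can be compared with the squares in Lemma~\ref{lm:Partial}.

For $z\in B_{kj}$, set $\Delta(z):=l_k(z)-l_j(z)$. List $B_{kj}\cup B_{jk}$
by increasing size, and read the rows of $B_{kj}$ as opening brackets and
those of $B_{jk}$ as closing brackets. We call $z$ {\em active} if its
bracket is closed, and then we call the closing row its {\em partner}.
Equivalently, $z$ is active if, for some $\tau>|z|$, at least as many rows
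of $B_{jk}$ as of $B_{kj}$ have size in $[|z|,\tau]$. Put $\eps(z):=1$ if $z$
is active and $\eps(z):=0$ otherwise.

\begin{lm} \label{lm:Charge}
There are numbers $\chi(a,z)\geq0$, for $a$ full and $z$ partial, such that
\[ \sum_{a,k}\Big(\sum_{y\in Y(a,k)}g(a,y)_+-\sigma(a,k)\Big)
\leq\sum_{a,z}\chi(a,z)+\cO(m^2), \]
and with the following property. If $z\in B_{kj}$ and $\chi(a,z)>0$, then
$a_j<|z|<a_k$ and
\begin{equation} \label{eq:ChargeA}
\begin{split}
\chi(a,z)\leq1+\Delta(z)&+\#\{x\text{ full}\mid x_k<|z|,\ x_j>a_k\}\\
&-\#\{x\text{ full}\mid x_j<|z|,\ x_k>a_k\}.
\end{split}
\end{equation}
If, moreover, $z$ is not active, then
\begin{equation} \label{eq:ChargeB}
\chi(a,z)\leq1+\Delta(z)-2\,\#\{x\text{ full}\mid x_k>a_k\}.
\end{equation}
\end{lm}

\begin{proof}
Fix $a$ and $k$. Run through the rows $y\in Y(a,k)$ with $g(a,y)>0$ by
increasing size, and let $\pi(y)$ be the row of $G(a,y)$ with the largest
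$k$-th entry among those not chosen before. There is such a row, because
$|G(a,y)|>|H(a,y)|$ and $H(a,y)$ contains all predecessors of $y$.

Let $z=\pi(y)$. Each $x\in G(a,y)$ with $x_k>z_k$ equals $\pi(y')$ for a
predecessor $y'\in H(a,y)$, and $|y'|>x_k>z_k$. Cancelling each such $x$
against its $y'$ gives
\begin{equation} \label{eq:Cancel}
\begin{split}
g(a,y)\leq1&+\#\{x\in G(a,y)\mid x_k<z_k\}\\
&-\#\{x\in H(a,y)\mid x\text{ is full or }|x|<z_k\}.
\end{split}
\end{equation}
Every row of $G(a,y)$ is partial or lies in $D(a,k)$. So if $z\in D(a,k)$,
then $z$ forms an $(a,k)$-pair with each $x\in G(a,y)$ that has $x_k<z_k$.
As $\pi$ is injective, the numbers $g(a,y)$ with $\pi(y)\in D(a,k)$ sum to
at most $\sigma(a,k)+m$.

If $z=\pi(y)\notin D(a,k)$, then $z$ is partial with tail $k$, and we set
$\chi(a,z):=g(a,y)$. All other $\chi(a,z)$ are zero. This proves the first
inequality.

Now let $z=\pi(y)\notin D(a,k)$ lie in $B_{kj}$. By \eqref{eq:PartialD} we
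have $a_j<|z|<a_k$, and $y$ has type II or III. In type III,
\eqref{eq:Cancel} gives \eqref{eq:ChargeB}, which implies
\eqref{eq:ChargeA}. In type II, the definition of $G(a,y)$ forces
$y\in B_{jk}$. Then \eqref{eq:Cancel} gives \eqref{eq:ChargeA}, since
$x_j+a_i>1$ implies $x_j>a_k$.

It remains to show that $z$ is active when $y$ has type II. Take any
$z'\in B_{kj}$ with $|z|\leq|z'|<|y|$. It lies in $G(a,y)$, so $z'=\pi(y')$
for some $y'$ with $|z'|<|y'|\leq|y|$. By \eqref{eq:PartialD} we have
$z'\notin D(a,k)$, so $y'$ is not of type I. Nor is it of type III, since
$1-|y'|\geq1-|y|>a_k$. So it is of type II, and as before $y'\in B_{jk}$.
Distinct $z'$ give distinct $y'$, and hence $z$ is active, with $\tau=|y|$.
\end{proof}

\begin{lm} \label{lm:Telescope}
For every $z\in B_{kj}$,
\[ \sum_a\chi(a,z)-\sum_{b:\,z\in Y(b,j)}g(b,z)_-
\leq\tfrac14(1+\eps(z))\,\Delta(z)_+^2+\cO(m). \]
\end{lm}

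\begin{proof}
Write $\Delta=\Delta(z)$. If $z$ is not active, then by \eqref{eq:ChargeB}
the first sum is at most
$\sum_{q\geq0}(1+\Delta-2q)_+\leq\frac14\Delta_+^2+\cO(m)$.

For active $z$, consider the disjoint sets of full rows
\[ U:=\{a\mid a_j<|z|<a_k\},\qquad U':=\{b\mid b_k<|z|<b_j\}. \]
List the rows $x\in U\cup U'$ by decreasing value of $\max(x_j,x_k)$. Form
a walk on the integers that starts at $\Delta$, steps down by one for each
row of $U$, and steps up by one for each row of $U'$. Let $h(x)$ be its
height just before the step for $x$. Then \eqref{eq:ChargeA} shows that
$\chi(a,z)\leq1+h(a)_+$ for $a\in U$, and $\chi(a,z)=0$ for all other $a$.

Let $b\in U'$. Then $z_k>b_k$ and $z_i>1-b_j>b_i$, so $z\in Y(b,j)$. Its
type is II or III because $b_j>|z|$. In either type, $G(b,z)$ contains at
most $l_j(z)$ partial rows. Its full rows $x$ satisfy $x_j<|z|$ and
$x_k>1-b_i>b_j$, so they are rows of $U$ listed before $b$. On the other
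hand, $H(b,z)$ contains at least $l_k(z)$ partial rows, as well as all rows
of $U'$ listed before $b$. Hence $g(b,z)\leq-h(b)$, and so
$g(b,z)_-\geq h(b)_+$.

The nonnegative quantity $\binom{h_++1}2$ decreases by $h_+$ in a step down
from height $h$, and increases by at most $h_++1$ in a step up. Therefore
\[ \sum_{a\in U}h(a)_+-\sum_{b\in U'}h(b)_+\leq\binom{\Delta_++1}2+m
=\tfrac12\Delta_+^2+\cO(m). \qedhere \]
\end{proof}

\begin{lm} \label{lm:Squares}
We have $\sum_z(1+\eps(z))\Delta(z)_+^2\leq\sum_zt(z)^2$, where both sums
run over all partial rows.
\end{lm}

\begin{proof}
Let $z\in B_{kj}$, so that $t(z)=t_j(z)$. Omitting the argument $z$, we
claim that
\begin{equation} \label{eq:Pointwise}
(1+\eps)\Delta_+^2\leq t_j^2+\eps\,(t_k)_+^2-(t_i)_+^2-(t_j)_+^2.
\end{equation}
We have $t_j=-(\Delta+l_i)$, $t_k=\Delta-l_i$ and $t_i+t_j=-2l_k$. If
$t_j>0$, then $\Delta<0$ and $t_i<0$, and the claim is clear. If $t_i>0$,
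then $t_j<0$ and $t_j^2-t_i^2\geq4l_k^2\geq4\Delta_+^2$. Otherwise the last
two terms vanish. The claim is then clear for $\eps=0$, and for $\eps=1$ it
follows from the convexity inequality
$2\Delta_+^2\leq(\Delta+l_i)_+^2+(\Delta-l_i)_+^2$.

After summing \eqref{eq:Pointwise}, it remains to prove for each column $k$
that
\[ \sum_{z\text{ active with tail }k}t_k(z)_+^2\leq
\sum_{y\text{ with tail}\neq k}t_k(y)_+^2. \]
List all partial rows by increasing size. Form a walk that starts at $0$,
steps up for rows with tail $k$ and steps down for the others. Its height
just before the step for $y$ is $t_k(y)$. It suffices to show, for each
$h\geq1$, that among the steps starting at height $\geq h$ there are at most
as many active steps up as there are steps down.

Cut the walk at its last visit to a height below $h$. Before the cut, for
each $v\geq h$ there are equally many steps from $v$ to $v+1$ as from $v+1$
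to $v$. After the cut, each active step up has its own partner, which is a
later step down and therefore starts at height $\geq h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Light}]
Write $g=g_+-g_-$ in Lemma~\ref{lm:Local}. By Lemmas~\ref{lm:Charge},
\ref{lm:Telescope} and~\ref{lm:Squares}, the triples with a full row have
total excess at most $\frac14\sum_zt(z)^2+\cO(m^2)$. Now add the bound from
Lemma~\ref{lm:Partial}.
\end{proof}

\section{Proof of the main theorem: the upper bounds} \label{sec:Upper}

\begin{proof}[Proof of Theorem~\ref{thm:Box}]
Let $N$ be the number of points of $[s_1]\times[s_2]\times[s_3]$ outside $P$,
and set $\theta:=w(s_1,s_2,s_3)$. If $\theta\leq0$, then $N=0$. Otherwise put
$v_{ij}:=(w_{is_i}-w_{ij})/\theta$. Then $p\in P$ if and only if
$\sum_iv_{ip_i}\geq1$. Moreover, $v_{ij}\geq0$ for $j\leq s_i$ and
$v_{ij}\leq0$ for $j>s_i$.

Let $\nu$ witness that $P$ is balanced, and let $q$ be a positive integer
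such that $q\nu$ is integral. Form an array with $q\nu(p)$ rows for each
$p\in P$. In such a row, write $v_{ip_i}$ in column $i$ if $p_i\leq s_i$, and
leave that cell empty otherwise. There are $qr$ rows, each with sum at least
$1$, and each $j\leq s_i$ accounts for exactly $q$ cells in column $i$. So
there are $q^3N$ ways to choose a filled cell in each column with sum less
than $1$. All but $\cO(q^2r^2)$ of these choices use three distinct rows.

Delete the rows with only one filled cell; their entries are at least $1$
and occur in none of these choices. Add a small positive number to each
filled cell, divide each row by its sum, and put zeros in the empty cells.
Then perturb the positive entries, keeping the row sums, to make them
distinct. Our choices still have sum less than $1$, and the new array is as
in \S\ref{sec:Light}. Its parameter $R$ is the number of filled cells minus
the number of rows. This was not changed by the deletion, so
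$R=q(s_1+s_2+s_3-r)$. Proposition~\ref{prop:Light} gives
\[ q^3N\leq\tfrac1{12}q^3(s_1+s_2+s_3-r)^3+\cO(q^2r^2), \]
and we let $q\to\infty$.
\end{proof}

For the whole cube there is a short argument in every order. It is a
multipartite version of the familiar averaging argument for the divisible
case of the Manickam-Mikl\'os-Singhi problem on nonnegative sums
\cite{MS}.

\begin{lm} \label{lm:Latin}
A balanced threshold set $P\subseteq[r]^d$ has at least $r^d/d$ points.
\end{lm}

\begin{proof}
Draw $p^1,\ldots,p^d\in P$ independently from the distribution $\nu/r$. For
each $k\in[d]$, the point $(p^{k+1}_1,\ldots,p^{k+d}_d)$, with superscripts
read modulo $d$, is uniformly distributed in $[r]^d$. The values of $w$ at
these $d$ points add up to $\sum_kw(p^k)\leq0$. So one of the points always
lies in $P$, and $d|P|/r^d\geq1$.
\end{proof}

\begin{lm} \label{lm:Kappa}
We have $\kappa_d\geq d^2-1$, and $\kappa_3=c^2$ with $c$ as in
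Theorem~\ref{thm:Main}.
\end{lm}

\begin{proof}
Put $b:=(ds-1)/(d-1)$. Then $f_d(s)=s(s^{d-1}-b^{d-1})+b^{d-1}/d$ and
$f_d'(s)=d(s^{d-1}-b^{d-1})$. The function $f_d(s)/s$ has positive derivative
at $1/d$ and negative derivative at $1$. So the maximum in \eqref{eq:Kappa}
is attained at a point $s=1-\eta$ where $f_d(s)=sf_d'(s)$, and there
\[ 1/\kappa_d=s^{d-1}-b^{d-1},\qquad \kappa_d\,s^{d-1}=d(d-1)s+1. \]
As $s-b=\eta/(d-1)$, the first identity gives $1/\kappa_d\leq\eta s^{d-2}$,
and then the second gives $1/\eta\leq d(d-1)+1/s$. It follows that
$\eta\geq(d-2)/(d-1)^3$: this is clear if $\eta\geq1/(d-1)$, and otherwise
we use $1/s<(d-1)/(d-2)$. By Bernoulli's inequality,
\[ \kappa_d=d(d-1)s^{2-d}+s^{1-d}\geq d^2-d+1+(d-1)^3\eta\geq d^2-1. \]

For $d=3$, the equation $f_3=sf_3'$ reads $30s^3-27s^2+1=0$. Its only root
in $[\frac13,1]$ is $s=0.8543\ldots$, and
$\kappa_3=4/((5s-1)(1-s))=8.393\ldots$. Eliminating $s$ shows that $\kappa_3$
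is a root of $\kappa^3-54\kappa^2+297\kappa+720$. Of the other two roots,
one is negative and one exceeds $47$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:Main}
and~\ref{thm:AllOrders}]
Let $r=\uQ_d(n)$. By Proposition~\ref{prop:Necessary}, there is a balanced
threshold set $P\subseteq[r]^d$ with $\delta(P)\leq n+r$.
Lemma~\ref{lm:Latin} gives $r^{d-1}/d^2\leq n+r$, and hence
$r\leq(d^2n)^{1/(d-1)}+\cO(1)$.

For $d=3$, sort the weights, and choose $s\in[r]$ such that $s/r$ is within
$1/r$ of the maximiser in \eqref{eq:Kappa}. Theorem~\ref{thm:Box} gives
\[ n+r\geq\delta(P)\geq\frac{s^3-(3s-r)_+^3/12}{3s}
=\frac{r^2}{\kappa_3}+\cO(r). \]
Thus $r\leq c\sqrt n+\cO(1)$.
\end{proof}

\begin{re}
Proposition~\ref{prop:Necessary} and Lemma~\ref{lm:Latin} also give
$\dim X_{\geq r}\leq n^d-r^d/d+dr(n+r)$. For $d=3$ and $r=n$, this bound is
$\frac23n^3+6n^2$. Chang \cite{Chang} proved the lower bound
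$(2n^3+3n^2-2n-3)/3$ in this case. So the locus of maximal border subrank
has dimension $\frac23n^3+\cO(n^2)$, which answers the first question at the
end of \cite{BCDR}.
\end{re}

\section{A lower bound for all $d$} \label{sec:Lower}

The pyramid in \cite{BCDR} comes from exponentially growing weights, with
all negative weights in one factor. We also use exponential weights, but
share the negative ones equally among the factors.

\begin{prop} \label{prop:Construction}
For each positive multiple $r$ of $d$, there is a threshold set
$P\subseteq[r]^d$ that contains a perfect matching and has
$\delta(P)\leq r^{d-1}/\kappa_d+\cO(r^{d-2})$.
\end{prop}

\begin{proof}
Write $r=dq$. In every factor we use the same weights, sorted increasingly:
for each {\em level} $u\in[q]$ there is one weight $-(d-1)d^{2u}$, and there
are $d-1$ weights $d^{2u}$. The $d$ indices of one level form a point with
$w=0$, and the cyclic shifts of these points form a perfect matching in $P$.

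The function
$(J_1,\ldots,J_d)\mapsto|P\cap\prod_iJ_i|-\delta(P)\sum_i|J_i|$ is
supermodular with maximum $0$, so its zeros are closed under componentwise
union. By the symmetry of $P$, the largest zero has the form $(J,\ldots,J)$,
and $J\neq\emptyset$. Since $P$ is downward closed, we get
\[ \delta(P)\leq\frac{|P\cap[s]^d|}{ds},\qquad\text{where }s:=|J|. \]
If $s\leq q$, this is at most
$q^{d-1}/d=r^{d-1}f_d(1/d)\leq r^{d-1}/\kappa_d$.

If $s>q$, then $[s]$ contains all indices of level at most
$v:=\lfloor(s-q)/(d-1)\rfloor$. Consider a point with one coordinate of
positive weight and level $u\leq v$, and all other coordinates of level less
than $u$. It has $w\geq d^{2u}-(d-1)^2d^{2u-2}>0$. Hence
\[ |[s]^d\setminus P|\geq\sum_{u=1}^vd(d-1)\big(d(u-1)\big)^{d-1}
=\frac{(ds-r)^d}{d(d-1)^{d-1}}+\cO(r^{d-1}). \]
So $|P\cap[s]^d|\leq r^df_d(s/r)+\cO(r^{d-1})$, and we divide by $ds>r$.
\end{proof}

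\begin{proof}[End of the proofs of Theorems~\ref{thm:Main}
and~\ref{thm:AllOrders}]
Since $d\geq3$, we have $dr=\cO(r^{d-2})$. So there is a multiple $r$ of $d$
with $r=(\kappa_dn)^{1/(d-1)}-\cO(1)$ for which the set $P$ above satisfies
$\delta(P)\leq n-dr$, as soon as $n$ is large.
Proposition~\ref{prop:Sufficient} gives $\uQ_d(n)\geq r$. This proves both
lower bounds, and completes the proof of Theorem~\ref{thm:Main}.

It remains to show that $C_d$ exists. Let $\rho\geq1/d^2$ be the infimum of
$\delta(P)/r^{d-1}$ over all $r$ and all balanced threshold sets
$P\subseteq[r]^d$. By Proposition~\ref{prop:Necessary},
$\limsup\uQ_d(n)^{d-1}/n\leq1/\rho$.

Conversely, fix such a $P$ with witness $\nu$, and let $q\nu$ be integral.
Replace each index by $q$ copies of the same weight. This gives a threshold
set $P_q\subseteq[qr]^d$, and it contains a perfect matching with $q\nu(p)$
points above each $p\in P$. Given sets $J_i\subseteq[qr]$, form random sets
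$J_i'\subseteq[r]$ by including each index independently, with probability
equal to the fraction of its copies that lie in $J_i$. Then
\[ \Big|P_q\cap\prod_iJ_i\Big|=q^d\,\mathbb E\Big|P\cap\prod_iJ_i'\Big|
\leq q^{d-1}\delta(P)\sum_i|J_i|, \]
so $\delta(P_q)\leq q^{d-1}\delta(P)$. The admissible $q$ are the multiples
of a fixed integer, so Proposition~\ref{prop:Sufficient} yields
$\liminf\uQ_d(n)^{d-1}/n\geq r^{d-1}/\delta(P)$. Hence $C_d=1/\rho$, which
does not involve $K$.
\end{proof}

\section{Further questions}

\begin{enumerate}
\item Is $C_d=\kappa_d$ for $d\geq4$? It would suffice to show that every
balanced threshold set $P\subseteq[r]^d$ with sorted weights satisfies
$|P\cap[s]^d|\geq r^df_d(s/r)$ for $r/d\leq s\leq r$. We have proved this for
$d=3$ and for $s=r$. The case analysis in Lemma~\ref{lm:Local} is specific
to three columns.

\item The degenerations in \S\ref{sec:Sufficient} come from one-parameter
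subgroups. Thus, for a general tensor of order three, the Hilbert-Mumford
subrank of \cite{BCDR} is within an additive constant of the border subrank.
Are the two equal, and is there an exact formula as in \cite{PSS}?

\item Theorem~\ref{thm:Box} applies to boxes with unequal sides, and so leads
to upper bounds for general $n_1\times n_2\times n_3$-tensors. For which
formats are these bounds asymptotically sharp?
\end{enumerate}

\begin{thebibliography}{BCDR24}

\bibitem[BCDR24]{BCDR}
B.~Biaggi, C.-Y.~Chang, J.~Draisma, and F.~Rupniewski.
Border subrank via a generalised Hilbert-Mumford criterion.
arXiv:2402.10674, 2024.

\bibitem[BDNS26]{BDNS}
B.~Biaggi, J.~Draisma, K.~de Nooij, and I.~van Santen.
Symmetric subrank and its border analogue.
arXiv:2604.12801, 2026.

\bibitem[BCC$^+$17]{BCCGNSU}
J.~Blasiak, T.~Church, H.~Cohn, J.~A.~Grochow, E.~Naslund, W.~F.~Sawin, and
C.~Umans.
On cap sets and the group-theoretic approach to matrix multiplication.
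{\em Discrete Anal.}, Paper No.~3, 2017.

\bibitem[Cha22]{Chang}
C.-Y.~Chang.
Maximal border subrank tensors.
arXiv:2208.04281, 2022.

\bibitem[CGZ26]{CGZ}
C.-Y.~Chang, F.~Gesmundo, and J.~Zuiddam.
Border subrank of higher order tensors and algebras.
arXiv:2604.19872, 2026.

\bibitem[DMZ24]{DMZ}
H.~Derksen, V.~Makam, and J.~Zuiddam.
Subrank and optimal reduction of scalar multiplications to generic tensors.
{\em J. Lond. Math. Soc.}, 110(2):e12963, 2024.

\bibitem[MS88]{MS}
N.~Manickam and N.~M.~Singhi.
First distribution invariants and EKR theorems.
{\em J. Combin. Theory Ser. A}, 48:91--103, 1988.

\bibitem[P\v{S}S24]{PSS}
P.~Pielasa, M.~\v{S}afr\'anek, and A.~Shatsila.
Exact values of generic subrank.
arXiv:2408.07550, 2024.

\bibitem[ST16]{Tao16}
W.~Sawin and T.~Tao.
Notes on the ``slice rank'' of tensors.
Blog post on {\em What's new}, 2016.

\bibitem[Str87]{Strassen87}
V.~Strassen.
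Relative bilinear complexity and matrix multiplication.
{\em J. Reine Angew. Math.}, 375/376:406--443, 1987.

\end{thebibliography}

\end{document}
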